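\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ch}{\mathfrak{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problema}{Problem A}
\newtheorem*{problemb}{Problem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the sharp Remez inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a polynomial $P$ of degree at most $n$ satisfies $|P|\le 1$ on a subset of the unit circle $\T$ of measure at least $2\pi-s$. Tikhonov and Yuditskii proved that
$$
\max_{\T}|P|\le \Ch_n\Big(\sec\frac s4\Big),
$$
where $\Ch_n$ is the Chebyshev polynomial, and found all cases of equality. We give a short direct proof of both statements. It uses the factorization of $P$, the monotonicity of the cotangent, and Lagrange interpolation.
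\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge1$ is an integer, $|B|$ is the Lebesgue measure of a set $B$, and $\Ch_n$ is the Chebyshev polynomial, $\Ch_n(\cos t)=\cos nt$.

In 1936 Remez \cite{re} showed that if an algebraic polynomial of degree at most $n$ is bounded by one on a subset of $[-1,1]$ of measure at least $2-s$, $0<s<2$, then it is bounded by $\Ch_n\big(\frac{2+s}{2-s}\big)$ on the whole interval. A short proof was found by Bojanov \cite{boj}; for applications see \cite{be}. The periodic version of the question took much longer to settle.

\begin{problema}
Let $0<s<2\pi$. Find the largest uniform norm of a complex trigonometric polynomial $Q$ of degree at most $n$ such that
\begin{equation}\label{cond}
\big|\{x\in[0,2\pi):\ |Q(x)|\le1\}\big|\ge 2\pi-s.
\end{equation}
\end{problema}

For $s\le\pi/2$, Erd\'elyi \cite{er92} obtained the bound $e^{4ns}$, which Ganzburg \cite{ga} lowered to $e^{2ns}$. Nursultanov and Tikhonov \cite{nt} found the asymptotics as $s\to0$, and Erd\'elyi \cite{er18} found the exact bound for even $Q$. The complete answer is due to Tikhonov and Yuditskii \cite{ty}.

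\begin{theorem}[\cite{ty}]\label{trig}
Under the assumptions of Problem A,
$$
\max_{\R}|Q|\le \Ch_{2n}\Big(\sec\frac s4\Big),
$$
with equality exactly for
$Q(x)=e^{ic_1}\Ch_{2n}\big(\sec\frac s4\cos\frac{x-c_0}2\big)$, $c_0,c_1\in\R$.
\end{theorem}

Since $e^{inx}Q(x)$ is a polynomial of degree at most $2n$ in $e^{ix}$, this is the even-degree case of the main theorem of \cite{ty}, which reads as follows.

\begin{theorem}[\cite{ty}]\label{main}
Let $0<s<2\pi$, and let $P$ be a complex algebraic polynomial of degree at most $n$. If $|P|\le1$ on a set $E\subset\T$ with $|E|\ge2\pi-s$, then
\begin{equation}\label{ineq}
\max_{\T}|P|\le\Ch_n\Big(\sec\frac s4\Big).
\end{equation}
Equality occurs exactly for the polynomials
\begin{equation}\label{extr}
P(e^{iz})=e^{i(nz/2+c_1)}\,\Ch_n\Big(\sec\frac s4\cos\frac{z-c_0}2\Big),\qquad c_0,c_1\in\R.
\end{equation}
\end{theorem}

The proof in \cite{ty} describes the extremal polynomial of a given set by Markov corrections and the Marchenko--Ostrovskii theorem, and then deforms the associated comb domain using harmonic measure. Recently Gorbachev and Tikhonov \cite{gt} gave a second proof that an arc is an extremal set. They solve the $L^p$ problem and let $p\to\infty$. For finite $p$ they take an extremal pair, locate the zeros of the polynomial, and compute the second variation when one component of a sublevel set is translated together with its zeros. This method was introduced for $p=2$ by Abreu and Speckbacher \cite{as}; see also \cite{ar} for $p=1$.

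We prove Theorem \ref{main}, including the case of equality, without a variational argument or any function theory. One pointwise inequality, valid for every polynomial, reduces the theorem to the following classical question.

\begin{problemb}
Find the largest uniform norm of $P$ on $\T$ if $|P|\le1$ on an arc of length $2\pi-s$.
\end{problemb}

The reduction closes all gaps of the set but one, and carries the zeros along. Sliding parts of a set together with their zeros is an old idea. As noted in \cite{gt}, it appears in the work of P\'olya (see \cite{az}) and, in a related form, in \cite{er92}; it also underlies \cite{as,gt,ar}. Compressing the set to an interval and interpolating at Chebyshev points is the scheme of Bojanov's proof \cite{boj} on the line. What we add is Lemma \ref{compress}, which performs the whole compression on the circle in one step. To our knowledge this lemma is new.

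In Section 2 we fix notation and recall the standard solution of Problem B. In Section 3 we prove Lemma \ref{compress} and deduce Theorem \ref{main}.

\section{Homogeneous polynomials and solution of Problem B}

It is convenient to halve the angles. Let $\cH_n$ be the complex linear span of the $n+1$ functions $\cos^{n-k}x\,\sin^kx$, $0\le k\le n$. Substituting $e^{\pm ix}=\cos x\pm i\sin x$, we see that $\cH_n$ consists precisely of the functions $e^{-inx}P(e^{2ix})$ with $\deg P\le n$. Put
$$
a=\frac s4\in\Big(0,\frac\pi2\Big),\qquad I=[a,\pi-a],\qquad \Phi(x)=\Ch_n\Big(\frac{\cos x}{\cos a}\Big).
$$
Then $\Phi\in\cH_n$, because $\Ch_n$ has the parity of $n$ and $\cos^2x+\sin^2x=1$. On $I$ we have $|\Phi|\le1$. Since $\Ch_n$ is strictly increasing on $[1,\infty)$,
\begin{equation}\label{peak}
1\le\Phi(x)<\Phi(0)=\Ch_n(\sec a)\qquad\text{for}\quad 0<|x|\le a.
\end{equation}

\begin{lemma}\label{arc}
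Let $G\in\cH_n$ and $|G|\le1$ on $I$. Then $|G|\le\Phi$ on $[-a,a]$. If $|G(0)|=\Phi(0)$, then $G=e^{ic}\Phi$ for some $c\in\R$.
\end{lemma}

\begin{proof}
Define $a=y_0<\dots<y_n=\pi-a$ by $\cos y_k=\cos a\cos\frac{k\pi}n$, so that $\Phi(y_k)=(-1)^k$. The functions
$$
\ell_k(x)=\prod_{j\ne k}\frac{\sin(y_j-x)}{\sin(y_j-y_k)},\qquad 0\le k\le n,
$$
belong to $\cH_n$ and satisfy $\ell_k(y_j)=\delta_{jk}$. Hence they form a basis of $\cH_n$, and $G=\sum_kG(y_k)\ell_k$. For $|x|\le a$ all the numerators are nonnegative, while exactly $k$ of the denominators are negative. Therefore
$$
|G(x)|\le\sum_{k=0}^n|\ell_k(x)|=\sum_{k=0}^n(-1)^k\ell_k(x)=\Phi(x).
$$
No $\ell_k$ vanishes at $0$, so equality at $x=0$ forces all the numbers $(-1)^kG(y_k)$ to equal the same $e^{ic}$. Then $G=e^{ic}\Phi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The following lemma moves the zeros of a polynomial by a monotone contraction $\sigma$.

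\begin{lemma}\label{compress}
Let $\sigma:[0,\pi]\to\R$ satisfy $0\le\sigma(v)-\sigma(u)\le v-u$ whenever $u\le v$. For every $F\in\cH_n$ with $F(0)\ne0$ there is a nonzero $G\in\cH_n$ such that
\begin{equation}\label{key}
|F(0)|\,\big|G(\sigma(x))\big|\le|F(x)|\,\big|G(\sigma(x)-x)\big|,\qquad 0<x<\pi.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $\cos^nx$ in $F$ is $F(0)$, so
$$
F(x)=F(0)\prod_{j=1}^n(\cos x-w_j\sin x),\qquad w_j\in\C.
$$
Define $z_j\in(0,\pi)$ by $\cot z_j=\operatorname{Re}w_j$, and set
$$
G(y)=\prod_{j=1}^n\sin\big(\sigma(z_j)-y\big).
$$
Fix $x\in(0,\pi)$. By the assumption on $\sigma$, the point $u_j=x+\sigma(z_j)-\sigma(x)$ lies between $x$ and $z_j$. The cotangent is monotone on $(0,\pi)$, whence
$$
|\cot x-w_j|\ge|\cot x-\cot z_j|\ge|\cot x-\cot u_j|=\frac{|\sin(u_j-x)|}{\sin x\,\sin u_j}.
$$
Multiplying by $\sin x$ and taking the product over $j$, we get
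\[
\frac{|F(x)|}{|F(0)|}\ge\prod_{j=1}^n\frac{|\sin(u_j-x)|}{\sin u_j}=\frac{|G(\sigma(x))|}{|G(\sigma(x)-x)|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the properties of $\Phi$ listed in Section 2, each polynomial \eqref{extr} is bounded by one on an arc of length $2\pi-s$ and gives equality in \eqref{ineq}. It remains to show that if $P$ satisfies the hypothesis and
$$
M:=\max_\T|P|\ge\Phi(0),
$$
then $M=\Phi(0)$ and $P$ has the form \eqref{extr}.

\smallskip
\emph{Step 1. Closing the gaps.}
Choose $c_0$ with $|P(e^{ic_0})|=M$, and let
$$
F(x)=e^{-inx}P\big(e^{i(c_0+2x)}\big)\in\cH_n.
$$
Since $|F(0)|=|F(\pi)|=M>1$, the set $\{x\in[0,\pi]:|F(x)|\le1\}$ is a compact subset of $(0,\pi)$, and its measure is at least $\pi-2a$. Intersecting it with a suitable interval $[0,b]$, we obtain a compact set $K\subset(0,\pi)$ with $|K|=\pi-2a$ on which $|F|\le1$. The function
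$$
\sigma(x)=a+\big|K\cap[0,x]\big|
$$
satisfies the assumption of Lemma \ref{compress} and maps $[0,\pi]$ onto $I$. It is constant on the closure of each component of $[0,\pi]\setminus K$, and each such closure meets $K$. Thus $\sigma(K)=I$. Also,
$$
\sigma(x)-x=a-\big|[0,x]\setminus K\big|\in[-a,a].
$$

\smallskip
\emph{Step 2. The inequality.}
Take $G$ from Lemma \ref{compress} and scale it so that $\max_I|G|=1$. Since $\sigma(K)=I$, there is $x\in K$ with $|G(\sigma(x))|=1$. For every such $x$, we obtain from \eqref{key}, Lemma \ref{arc} and \eqref{peak} that
\begin{equation}\label{chain}
M\le\big|G(\sigma(x)-x)\big|\le\Phi(\sigma(x)-x)\le\Phi(0)\le M.
\end{equation}
Hence $M=\Phi(0)$, which proves \eqref{ineq}.

\smallskip
\emph{Step 3. The case of equality.}
All the terms in \eqref{chain} are equal. By \eqref{peak}, this means that
\begin{equation}\label{fixed}
\sigma(x)=x\qquad\text{whenever}\quad x\in K\ \text{ and }\ |G(\sigma(x))|=1,
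\end{equation}
and that $|G(0)|=\Phi(0)$. Lemma \ref{arc} now gives $|G|=|\Phi|$, so $|G(a)|=|G(\pi-a)|=1$. Since $\sigma(\min K)=a$ and $\sigma(\max K)=\pi-a$, \eqref{fixed} yields $\min K=a$ and $\max K=\pi-a$. Thus $K$ is a closed subset of $I$ of full measure, that is, $K=I$.

Consequently, Lemma \ref{arc} applies to $F$ itself, and $F=e^{ic}\Phi$ for some $c\in\R$. Putting $z=c_0+2x$, we arrive at \eqref{extr} with $c_1=c-nc_0/2$.
\end{proof}

\begin{remark}
On the line, closing gaps shortens all distances to the zeros. On the circle the distance $|\sin(u-x)|$ need not decrease as $u$ slides towards $x$ in $(0,\pi)$, but the ratio $|\sin(u-x)|/\sin u$ does. The price of working with this ratio is that the reference point $0$ moves to $\sigma(x)-x$, which depends on $x$. This does no harm, because that point stays in the single remaining gap $[-a,a]$, where Lemma \ref{arc} controls $G$.
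\end{remark}

\end{document}
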